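\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\overline{\mathfrak g}}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\Hh}{\widehat H}
\newcommand{\Rc}{\check R}
\newcommand{\ot}{\otimes}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\St}{\mathrm{St}}

\title{Restriction from Quantum $GL_N$ to Quantum Groups\\ of Classical Type at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
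\maketitle

\begin{abstract}
We construct homomorphisms from the orthogonal and symplectic quantum groups, with divided powers, to the $q$-Schur algebras of type $A$. They exist at all roots of unity of odd order in every characteristic other than two. The resulting restriction functors have the classical effect on characters and preserve tilting modules. In the symplectic case, outside characteristic two, we show that such functors exist if and only if the order of $q^2$ is odd or infinite.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Over any field, a representation of $GL_N$ can be restricted to $Sp_N$ or $SO_N$. In characteristic other than two, restriction takes tilting modules to tilting modules (see \cite{B}). This is a standard way of carrying information from type $A$ to the other classical types.

For quantum groups there is no evident restriction. Let $\gb$ be $\mathfrak{sp}_N$ or $\mathfrak{so}_N$, and let $U(\gb)$ be Lusztig's quantum group over a field $\Bbbk$ with parameter $q$. The classical inclusion of groups does not deform to a morphism of Hopf algebras \cite{H}. The coideal subalgebras of \cite{No,Le} do lie in $U_q(\mathfrak{gl}_N)$, but they are different algebras from $U(\gb)$. One may still ask for a functor between the module categories. Polynomial representations of quantum $GL_N$ of degree $d$ are the modules over the $q$-Schur algebra $S(N,d)$, so the problem takes the following form.
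\begin{description}
\item[] Find algebra homomorphisms $\varphi_d:U(\gb)\to S(N,d)$ whose pull-back functors $\Res$ have these properties:
\item[](1) the character of $\Res M$ is the character of $M$ restricted to the torus of $\gb$;
\item[](2) $\Res M$ is tilting whenever $M$ is tilting.
\end{description}
If $q$ is not a root of unity, both categories are semisimple and the classical branching rule solves the problem. At a root of unity, even (1) is a constraint on the irreducible characters, and it can fail. We prove the following.

\begin{theorem}\label{main}
Let $N\ge5$, and suppose that in $\Bbbk$
\begin{equation}\label{hyp}
1+q^m\ne0\quad\text{for $m=2$ and for all integers } m\equiv N \pmod 2.
\end{equation}
Then there are homomorphisms $\varphi_d$ satisfying {\rm(1)} and {\rm(2)}, and they extend to the quantum affine algebra of type $A^{(2)}_{N-1}$. If $\gb=\mathfrak{sp}_N$ and $\operatorname{char}\Bbbk\ne2$, then \eqref{hyp} is necessary even for {\rm(1)} alone.
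\end{theorem}

Condition \eqref{hyp} holds whenever $q$ has odd order and $\operatorname{char}\Bbbk\neq2$. For even $N$ it says exactly that $\operatorname{char}\Bbbk\ne2$ and that $q^2$ has odd or infinite order. No bound on the order or the characteristic in terms of $N$ or $d$ is needed. We do not treat roots of unity in characteristic two, and we do not claim that \eqref{hyp} is necessary in the orthogonal case.

The closest earlier results concern generic $q$. Kang, Kashiwara, Kim and Oh \cite{KKKO} matched the simple modules of types $A^{(1)}_{N-1}$ and $A^{(2)}_{N-1}$ using the duality functors of \cite{KKK}; see \cite{NW} for the folding of $q$-characters in general. Actions of Hecke-type algebras defined by $R$-matrices go back to \cite{GRV,KMS,KKK}. We use the twisted $R$-matrices of \cite{J1,JMO} and the $q$-wedge relations of Jing, Misra and Okado \cite{JMO}. The main new point is Theorem \ref{free}: after an explicit localization, the twisted affine tensor space is induced from the permutation modules of the finite Hecke algebra. This holds integrally, and it yields a twisted counterpart of Jimbo's evaluation homomorphism \cite{J2}.

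\section{Preliminaries}
We set up notation and collect the facts on $R$-matrices and Hecke algebras used later.

\subsection{Quantized enveloping algebras}
Put $n=\lfloor N/2\rfloor$, $t=q^2$ and $\xi=-q^N$. Let $\A_0=\mathbb Z[q^{\pm1}]$ for even $N$ and $\A_0=\mathbb Z[q^{\pm1/2}]$ for odd $N$. Let $\A$ be obtained from $\A_0$ by inverting the elements in \eqref{hyp}. Our fields $\Bbbk$ are $\A_0$-algebras, so \eqref{hyp} says that $\Bbbk$ is an $\A$-algebra. We work over $\A$ unless a field is specified.

Let $\g$ be of type $A^{(2)}_{N-1}$, with the vertex $0$ chosen so that the vertices $1,\dots,n$ give $\gb$. We write $U(\g)\supset U(\gb)$ for the divided power forms, without degree operator. The generators are $e_i,f_i,K_i$, and the coproduct sends $e_i$ to $e_i\ot K_i^{-1}+1\ot e_i$. All modules are of type 1 and have finitely many weights.

The vector representation $V$ has a basis $v_j$ indexed by
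\[
1\prec2\prec\dots\prec n\ (\prec0)\prec-n\prec\dots\prec-1,
\]
where $0$ occurs only for odd $N$. The weights of $v_{\pm i}$ and $v_0$ are $\pm\epsilon_i$ and $0$. For $1\le i<n$ we have $e_i=E_{i,i+1}+E_{-i-1,-i}$ on $V$, while $e_n$ acts as
\[
E_{n,-n},\qquad E_{n-1,-n}+E_{n,-n+1},\qquad (q^{1/2}+q^{-1/2})E_{n0}+E_{0,-n}
\]
in types $C_n,D_n,B_n$ respectively. The element $K_i$ acts on the weight $\nu$ by $q^{(\alpha_i|\nu)}$, where $(\epsilon_i|\epsilon_j)=\delta_{ij}$. We write $V_z$ for the $U(\g)$-module $V$ with spectral parameter $z$, and put $\omega_j=\epsilon_1+\dots+\epsilon_j$.

\subsection{The $R$-matrix}
Put $u_j=v_j\ot v_{-j}$. The following is taken from \cite{J1} and \cite[\S1.3]{JMO}.

\begin{proposition}\label{R}
There is a weight preserving operator $\Rc(z)$ on $V\ot V$, with entries in $\A_0[z]$, having the following properties.
\begin{itemize}
\item[(a)] $\Rc(z_1/z_2):V_{z_1}\ot V_{z_2}\to V_{z_2}\ot V_{z_1}$ commutes with $U(\g)$.
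\item[(b)] $R(z)=\Rc(z)/((1-tz)(1-\xi z))$ satisfies the braid form of the Yang--Baxter equation, $R(z)R(z^{-1})=1$ and $R(1)=1$.
\item[(c)] $R(z)$ fixes $v_i\ot v_i$ for $i\ne0$. For $i\prec j$ with $i\ne-j$,
\[
(1-tz)R(z)(v_i\ot v_j)=q(1-z)\,v_j\ot v_i+(1-t)z\,v_i\ot v_j .
\]
\item[(d)] Write $\Rc(z)u_j=\sum_ia_{ij}u_{-i}$. There are nonzero constants $\kappa_i$ such that, for $i,j\ge0$,
\[
a_{ij}=(1-z)\kappa_i^{-1}m_{ij}\kappa_j+\delta_{i0}\delta_{j0}(1-q)(q+z)(1-\xi z).
\]
Here $m_{ij}$ equals $t-\xi z$, $t-1$ or $(t-1)\xi z$ according as $i=j$, $i\prec j$ or $i\succ j$.
\end{itemize}
\end{proposition}

\subsection{Hecke algebras and $q$-Schur algebras}
Let $H=H_d$ be the Hecke algebra of $\mathfrak S_d$, with $(T_i-t)(T_i+1)=0$. For a composition $\lambda$ of $d$, let $H_\lambda$ be the parabolic subalgebra. Its characters $T_i\mapsto t$ and $T_i\mapsto-1$ are denoted by $\triv$ and $\sgn$. Following \cite{DJ}, set
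\[
E=\bigoplus_\lambda H\ot_{H_\lambda}\triv,\qquad S(N,d)=\End_H(E),
\]
where $\lambda$ runs over the compositions of $d$ with $N$ nonnegative parts. The projections $1_\lambda$ onto the summands cut out the weight spaces of $S(N,d)$-modules.

The affine Hecke algebra $\Hh=\Hh_d$ is generated by $H$ and commuting elements $z_1^{\pm1},\dots,z_d^{\pm1}$. The relations are $T_iz_{i+1}T_i=tz_i$ and $T_iz_a=z_aT_i$ for $a\ne i,i+1$. Symmetric Laurent polynomials are central. The algebra $\Hh$ embeds in the skew group algebra of $\mathfrak S_d$ over the rational functions by
\begin{equation}\label{DL}
T_i=t+c_i(s_i-1),\qquad c_i=\frac{z_i-tz_{i+1}}{z_i-z_{i+1}},
\end{equation}
see \cite{Lu}. We use three standard facts.
\begin{itemize}
\item[(H1)] There is a homomorphism $\mathrm{ev}:\Hh\to H$ which is the identity on $H$ and sends $z_1$ to $1$. The $\mathrm{ev}(z_a)$ are the inverse Jucys--Murphy elements. Over any field their eigenvalues are powers of $t$.
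\item[(H2)] For $\theta=\triv$ or $\sgn$, the restriction of $\Hh\ot_{H_\mu}\theta$ to $H_\lambda$ is a direct sum of modules $H_\lambda\ot_{H_\nu}\theta$. This is Mackey's formula for the extended affine Weyl group.
\item[(H3)] Parabolic induction and coinduction agree for finite Hecke algebras. For affine ones, the module $M\circ M'$ induced from $\Hh_a\ot\Hh_b$ is isomorphic to the module coinduced from the $\Hh_b\ot\Hh_a$-module $M'\ot M$.
\end{itemize}

\section{Construction of the homomorphisms}
We let $\Hh$ act on a localized affine tensor space, determine this module, and then apply $\mathrm{ev}$.

\subsection{The Hecke action}
Set
\[
D=\prod_{a\ne b}(z_a+q^Nz_b)(z_a+q^{N-2n}z_b),\qquad
\OO=\A[z_1^{\pm1},\dots,z_d^{\pm1},D^{-1}],
\]
and $\Hh_D=\Hh[D^{-1}]=\bigoplus_{w\in\mathfrak S_d}\OO T_w$. Let $\T=\T_d=\OO\ot V^{\ot d}$, on which $U(\g)$ acts as on $V_{z_1}\ot\dots\ot V_{z_d}$. Let $\sigma_i$ interchange the variables $z_i$ and $z_{i+1}$.

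\begin{proposition}\label{action}
Formula \eqref{DL}, with $s_i=R_{i,i+1}(z_{i+1}/z_i)\,\sigma_i$, defines an action of $\Hh_D$ on $\T$ that commutes with $U(\g)$.
\end{proposition}
\begin{proof}
Extend scalars to the fraction field of $\OO$. By Proposition \ref{R}(a),(b), the $s_i$ give a semilinear action of $\mathfrak S_d$ commuting with $U(\g)$. It remains to see that $T_i$ preserves $\T$. With $z=z_{i+1}/z_i$ and $x\in\T$, we have
\begin{equation}\label{T}
(T_i-t)x=\frac1{1-z}\Bigl(\frac{\Rc_{i,i+1}(z)}{1-\xi z}\,\sigma_ix-(1-tz)x\Bigr).
\end{equation}
The bracket lies in $\T$, and it vanishes at $z=1$ because $R(1)=1$.
\end{proof}

\subsection{Straightening}
\begin{lemma}\label{two}
Let $d=2$ and $T=T_1$.
\begin{itemize}
\item[(1)] If $i\prec j$ and $i\ne-j$, then $v_j\ot v_i\in\Hh_D(v_i\ot v_j)$.
\item[(2)] The vectors $u_j,Tu_j$ $(1\le j\le n)$, together with $u_0$ if $N$ is odd, form an $\OO$-basis of the zero weight space of $\T$.
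\item[(3)] If $N$ is odd, then $(T-t)(qz_1+z_2)u_0\in\sum_{j>0}\Hh_Du_j$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{T} and Proposition \ref{R}(c), $T(v_i\ot v_j)\in q\,v_j\ot v_i+\OO\,v_i\ot v_j$. This gives (1).

An $r\times r$ matrix with $a$ on the diagonal, $b$ above it and $c$ below it has determinant $(b(a-c)^r-c(a-b)^r)/(b-c)$. For $(m_{ij})$ we have $a-b=1-\xi z$ and $a-c=t(1-\xi z)$. Its leading minor of size $r$, in the order $\prec$, is therefore
\[
\mu_r=(1-\xi z)^{r-1}(t^r-\xi z),\qquad z=z_2/z_1.
\]
For $i,j>0$, the coefficient of $u_{-i}$ in $Tu_j$ is $a_{ij}/((1-z)(1-\xi z))$. The determinant of these coefficients is
\[
\frac{\mu_n}{(1-\xi z)^n}=t^n\,\frac{1+q^{N-2n}z}{1+q^Nz},
\]
which is a unit of $\OO$. This gives (2).

For (3), put $W=\sum_{j>0}\Hh_Du_j$. By (2), $W$ is an $\OO$-direct summand of $\T$, so we may compute over the fraction field. There $W$ is spanned by the $u_j$ and $\Rc(z)u_j$ with $j>0$. Hence $\Rc(z)u_0\equiv\gamma u_0\pmod W$, where $\gamma$ is the Schur complement of $(a_{ij})_{i,j>0}$ in $(a_{ij})_{i,j\ge0}$. Using $\xi=-q^{2n+1}$, we get
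\[
\gamma=(1-z)\frac{\mu_{n+1}}{\mu_n}+(1-q)(q+z)(1-\xi z)
=(1-tz)(1-\xi z)\,\frac{q+z}{1+qz}.
\]
Thus $s_1u_0\equiv\frac{qz_1+z_2}{z_1+qz_2}u_0$, and $s_1$ fixes $(qz_1+z_2)u_0$ modulo $W$.
\end{proof}

We call $v_{j_1}\ot\dots\ot v_{j_d}$ a \emph{word}, and say that it is \emph{ordered} if $j_1\preceq\dots\preceq j_d$. Let $x_\lambda$ be the ordered word whose letters have multiplicities $\lambda$.

\begin{theorem}\label{free}
There is an isomorphism of $\Hh_D$-modules $\Hh_D\ot_HE\simeq\T$ which carries the summand indexed by $\lambda$ into the weight space containing $x_\lambda$.
\end{theorem}
\begin{proof}
Suppose a word has a descent at positions $i,i+1$. By Lemma \ref{two}(1),(2), it lies in the submodule generated by words that agree with it before position $i$ and have a smaller letter there. By lexicographic induction, the ordered words generate $\T$.

Let $\T^{(k)}$ be the submodule generated by the ordered words with at most $k$ letters $0$, and let $\T^{(-1)}=0$. Suppose $x_\lambda$ has exactly $k$ letters $0$. Put
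\[
x'_\lambda=\prod_{a<b}(qz_a+z_b)\cdot x_\lambda,
\]
where $a,b$ run over the positions of these letters. The product is a unit of $\OO$. We claim that
\begin{equation}\label{eigen}
(T_i-t)x'_\lambda\in\T^{(k-1)}\qquad\text{for }T_i\in H_\lambda.
\end{equation}
If the repeated letter at positions $i,i+1$ is nonzero, the left side vanishes by Proposition \ref{R}(c). Otherwise, by Lemma \ref{two}(3), it lies in the submodule generated by the words obtained from $x_\lambda$ by replacing this pair $0,0$ with $j,-j$ for some $j>0$. In such a word all positive letters precede all negative ones. It can therefore be sorted by Lemma \ref{two}(1) alone, which does not change the number of zeros. This proves \eqref{eigen}.

By induction on $k$, the elements $T_wx'_\lambda$ with $w$ minimal in $w\mathfrak S_\lambda$ span $\T$ over $\OO$. There are $N^d$ of them, so they form a basis. Hence $\T^{(k)}/\T^{(k-1)}$ is the direct sum of the modules $\Hh_D\ot_{H_\lambda}\triv$ for which $x_\lambda$ has $k$ zeros. For even $N$ this finishes the proof.

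For odd $N$ we must split the filtration, which we do in each weight space separately. It suffices to show that
\[
\Ext^1_{H_\lambda}(\triv,\Hh_D\ot_{H_\mu}\triv)=0.
\]
Inverting $D$ is a direct limit, so (H2) and (H3) reduce this to $\Ext^1_{H_\nu}(\triv,\triv)=0$. On a self-extension of $\triv$ we have $0=(T_i-t)^2=-(1+t)(T_i-t)$. Since $1+t$ is a unit, the extension splits.
\end{proof}

\begin{theorem}\label{hom}
Over $\A$ there is a homomorphism $\varphi_d:U(\g)\to S(N,d)$ with the following property. For every $S(N,d)$-module $M$, after any base change, $1_\lambda M$ has the $\gb$-weight of $x_\lambda$.
\end{theorem}
\begin{proof}
By (H1) and \eqref{hyp}, $\mathrm{ev}(D)$ is invertible over every residue field of $\A$. Since $H$ is free of finite rank, $\mathrm{ev}(D)$ is invertible in $H$, and $\mathrm{ev}$ extends to $\Hh_D$. By Theorem \ref{free},
\[
H\ot_{\Hh_D}\T\simeq E.
\]
The algebra $U(\g)$ acts on the left side and commutes with $H$. This defines $\varphi_d$. The projection of $E$ onto a $\gb$-weight space is the sum of those $1_\lambda$ for which $x_\lambda$ has that weight, and the assertion on weights follows.
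\end{proof}

This gives property (1) of the Introduction.

\subsection{Remarks and examples}
{\it Example 1.} Let $\St$ be the character $T_i\mapsto-1$, $z_a\mapsto t^{a-1}$ of $\Hh_D$. It is the pull-back of $\sgn$ by $\mathrm{ev}$. The restriction of the $d$-th exterior power is
\[
\Lambda^d:=\Res(\sgn\ot_HE)=\St\ot_{\Hh_D}\T .
\]
This is a quotient of $V^{\ot d}$. It is free of rank $\binom Nd$, because $1+t$ is a unit. By \eqref{T} at $z=t$, the image of $\Rc(t)$ in any two adjacent factors vanishes in $\Lambda^d$. Generators of this image over the fraction field are listed in \cite[Proposition 2.3]{JMO}. As $\Lambda^d$ is torsion free, they give the relations
\begin{equation}\label{w1}
v_i\wedge v_i=0\quad(i\ne0),\qquad v_j\wedge v_i=-q\,v_i\wedge v_j\quad(i\prec j,\ i\ne-j),
\end{equation}
and $v_{-i}\wedge v_i\in\sum_{j>0}\A\,v_j\wedge v_{-j}$ for $i\ge0$. In the orthogonal cases they give, more precisely,
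\begin{equation}\label{w2}
v_{-i}\wedge v_i\in-v_i\wedge v_{-i}+\sum_{0<j<i}\A\,v_j\wedge v_{-j}\qquad(i>0).
\end{equation}
So the strictly increasing words form a basis, and $\Lambda^d$ is an integral form of the $q$-wedge module of \cite{JMO}. In particular $\bigoplus_d\Lambda^d$ is an algebra whose product is $U(\gb)$-linear.

\medskip
{\it Example 2.} Suppose that $t$ has finite order $\ell$ in a field. The Gaussian binomial coefficients $\binom\ell m_t$ vanish for $0<m<\ell$. The $\ell$-th powers of the basis vectors therefore span a submodule of the $\ell$-th symmetric power for quantum $GL_N$. This module gives the necessity statement in Theorem \ref{main}.

\begin{proposition}
Let $\gb=\mathfrak{sp}_{2n}$. If $\operatorname{char}\Bbbk\ne2$ and $t$ has even order $\ell$, then no $U(\gb)$-module has the restricted character of the module in Example 2.
\end{proposition}
\begin{proof}
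The weights of such a module would be exactly the $\pm\ell\epsilon_i$. Let $v\ne0$ have weight $\ell\epsilon_n$. Since $\alpha_n=2\epsilon_n$, every $e_n^{(m)}$ with $m>0$ kills $v$. Hence $e_n^{(\ell/2)}f_n^{(\ell/2)}v$ equals $\binom{\ell}{\ell/2}_{t^2}v$ up to a power of $t$. As $t^2$ has order $\ell/2$, this coefficient is $2$ by the $q$-Lucas theorem. So $f_n^{(\ell/2)}v$ is a nonzero vector of weight $0$, a contradiction.
\end{proof}

\section{Tilting modules}
It remains to prove property (2). We now work over a field $\Bbbk$ satisfying \eqref{hyp}. If $q$ is not a root of unity, every module is tilting. We therefore assume that $I=\{t^j\mid j\in\mathbb Z\}$ is finite.

\subsection{Basics of good filtrations}
Let $\Delta(\nu)$ denote the Weyl modules of $U(\gb)$. We call a module $X$, possibly of infinite dimension, \emph{good} if $\Ext^i(\Delta(\nu),X)=0$ for all $\nu$ and all $i>0$. A finite-dimensional $X$ is good if and only if it has a good filtration. It is tilting if and only if $X$ and $X^*$ are good.

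Modules with weights in a fixed finite saturated set are the modules over a quasi-hereditary algebra \cite{Dt}. For them only finitely many $\nu$ matter, and $\Ext^i$ vanishes beyond a fixed degree. Good modules with such weights are closed under direct sums, summands and direct limits. Tensor products of good modules are good \cite{P,Ka}. For finite-dimensional $X$ one has
\begin{equation}\label{crit}
\dim X\le\sum_\nu\dim\Hom(\Delta(\nu),X)\cdot\dim\Delta(\nu),
\end{equation}
with equality if and only if $X$ is good.

Since $t\ne-1$, the $S(N,d)$-modules $\sgn\ot_{H_\mu}E$ are the tensor products of exterior powers. Their summands include all indecomposable tilting modules \cite{Do}.

\subsection{The wedge modules}
\begin{lemma}\label{wedge}
Each $\Lambda^d$ is a tilting $U(\gb)$-module.
\end{lemma}
\begin{proof}
We may assume $d\le N$. Let $V_\pm$ be the span of the $v_{\pm i}$ with $i>0$. By Example 1, the restriction of $\Lambda^d$ to the Levi subalgebra $U(\mathfrak{gl}_n)$ is
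\[
\bigoplus_{a+c+b=d}\Lambda^aV_+\ot v_0^{\,c}\ot\Lambda^bV_- ,
\]
where $c=0$ for even $N$ and $c\in\{0,1\}$ for odd $N$. Each summand is a tensor product of minuscule modules, hence tilting. So the spaces of $\mathfrak{gl}_n$-highest weight vectors in $\Lambda^d$ and in its dual have their classical dimensions. The $\gb$-dominant weights of such vectors occur once each. They are the $\omega_j$ with $j\le\min(d,N-d)$, subject to $j\equiv d\pmod 2$ if $N$ is even, together with $\omega_n-2\epsilon_n$ in type $D_n$ when $d=n$.

In type $C_n$ these are exactly the highest weights of the classical exterior power. Hence equality holds in \eqref{crit} for $\Lambda^d$ and for its dual.

Now let $\gb$ be orthogonal. Give $v_{\pm i}$ degree $i$ and $v_0$ degree $n+1$. Modulo terms of lower degree, the relations of Example 1 say that the generators square to zero and commute up to units. The product $\Lambda^d\ot\Lambda^{N-d}\to\Lambda^N=\Bbbk$ is therefore given by a triangular matrix with nonzero diagonal. Thus $\Lambda^d\simeq(\Lambda^{N-d})^*$, and it suffices to prove that every $(\Lambda^d)^*$ is good. By \eqref{crit}, we must show that a highest weight vector $\phi\in(\Lambda^d)^*$ of weight $\omega_j$ is zero when $j<\min(d,N-d)$.

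Such a $\phi$ is supported on the summand with $b=a+j$, and it vanishes on the images of the raising operators. This summand is generated under those operators by tensors whose last factor is the lowest weight vector of $\Lambda^bV_-$. So $\phi$ is determined by its value on
\begin{equation}\label{test}
v_{j+1}\wedge\dots\wedge v_b\wedge v_0^{\,c}\wedge v_{-b}\wedge\dots\wedge v_{-1}.
\end{equation}
If $c=1$, then $j<N-d$ gives $b<n$. Since $v_0=e_nv_{-n}$, the vector \eqref{test} lies in the image of $e_n$, and $\phi=0$.

If $c=0$, then $a\ge1$, and $b<n$ when $N$ is even. Define
\[
\psi(x\ot y)=\phi(v_{j+1}\wedge\dots\wedge v_{b-1}\wedge x\wedge y\wedge v_{-b+1}\wedge\dots\wedge v_{-1}).
\]
By \eqref{w1}, $\psi(u_i)=0$ for $0<i<b$. Then \eqref{w2} gives $\psi(u_{-b})=-\psi(u_b)$. For $i\ge b$ the outer factors are killed by $e_i$ and fixed by $K_i$, so $\psi$ vanishes on $e_i(V\ot V)$. Applying $e_i$ to $v_{i+1}\ot v_{-i}$ and to $v_{-i}\ot v_{i+1}$ gives
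\[
\psi(u_{i+1})=-q\,\psi(u_i),\qquad \psi(u_{-i})=-q\,\psi(u_{-i-1})\qquad(b\le i<n).
\]
Next apply $e_n$ to $v_{-n}\ot v_{-n+1}$ in type $D_n$, and to $v_0\ot v_{-n}$ and $v_{-n}\ot v_0$ in type $B_n$, where $1+q\neq0$. In both cases we obtain $\psi(u_{-n})=q^{N-2n}\psi(u_n)$. Hence $\psi(u_{-b})=q^{N-2b}\psi(u_b)$, and so $(1+q^{N-2b})\psi(u_b)=0$. By \eqref{hyp}, $\phi$ vanishes on \eqref{test}.
\end{proof}

\subsection{Restriction of tilting modules}
The maps $\varphi_d$ need not respect coproducts, so Lemma \ref{wedge} does not by itself give (2). We pass to affine Hecke modules, for which induction does correspond to the tensor product.

Let $Z_0$ be the ring of symmetric Laurent polynomials in $z_1,\dots,z_d$ over $\Bbbk$. Let $Z$ be its localization at the elements that vanish nowhere on $I^d$; these include $D$. The maximal ideals of $Z$ correspond to the multisets of $d$ elements of $I$. Write $M_Z=Z\ot_{Z_0}M$. For a left $\Hh$-module $M$, let $M^\flat$ be the right module given by the anti-involution that fixes all $T_i$ and $z_a$. Define $U(\gb)$-modules
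\[
F(M)=M^\flat\ot_{\Hh}\T_Z,\qquad G(M)=\Hom_{\Hh}(\T_Z,M_Z),
\]
using the antipode in the second case. Let $\Phi$ be either $F$ or $G$.

\begin{lemma}\label{functor}
\begin{itemize}
\item[(1)] $\Phi$ commutes with direct sums. It is exact on short exact sequences that split over $H$.
\item[(2)] If $\Phi(M)$ and $\Phi(M')$ are good, then so is $\Phi(M\circ M')$.
\item[(3)] Let $Y_\mu=H\ot_{H_\mu}\sgn$, viewed as an $\Hh$-module through $\mathrm{ev}$. Then $F(Y_\mu)\simeq\Res(\sgn\ot_{H_\mu}E)$, and $G(Y_\mu)$ is its dual.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem \ref{free}, the underlying spaces of $F(M)$ and $G(M)$ are $(M^\flat\ot_HE)_Z$ and $\Hom_H(E,M)_Z$. This gives (1).

Over $\Hh_a\ot\Hh_b$, the module $(\T_{a+b})_Z$ is a central localization of $(\T_a)_Z\ot(\T_b)_Z$. By adjunction, and by (H3) in the case of $G$, the module $\Phi(M\circ M')$ is a localization of the tensor product of $\Phi(M)$ and $\Phi(M')$ in some order. It is thus a direct limit of copies of a good module, which gives (2).

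For (3), note that $(Y_\mu)_Z=Y_\mu$ by (H1). Both $Y_\mu^\flat$ and $Y_\mu^*$ are isomorphic to $\sgn\ot_{H_\mu}H$, so the claim follows from the definition of $\varphi_d$.
\end{proof}

Put $P_\mu=\Hh\ot_{H_\mu}\sgn$ and $P=P_{(d)}$. We identify $P$ with the space of Laurent polynomials. The relations of $\Hh$ give
\begin{equation}\label{poly}
(T_i+1)f=\sigma_i(c_i)\,(f-\sigma_if)\qquad(f\in P).
\end{equation}
In particular $\End_{\Hh}(P)=Z_0$.

\begin{lemma}\label{transfer}
Let $d\ge2$, and let $\mathfrak m$ be a maximal ideal of $Z$ whose multiset is not $\{1,t,\dots,t^{d-1}\}$. Then some element of $Z_0\setminus\mathfrak m$ acts on $P$ by a map that factors through $P_{(1,d-1)}$.
\end{lemma}
\begin{proof}
Define $P\to P_{(1,d-1)}$ by sending the generator to the sign vector
\[
\sum_{a=1}^d(-t)^{1-a}T_{a-1}\cdots T_1\ot1.
\]
For a polynomial $f$ in one variable, define $P_{(1,d-1)}\to P$ by sending the generator to $f(z_1)$. By \eqref{poly}, $-T_i$ acts on $P$ as $\sigma_i\circ c_i$ plus a multiplication operator. So the composite is multiplication by a symmetric polynomial $\sum_a\rho_af(z_a)$, with rational functions $\rho_a$ independent of $f$. Only the term $a=d$ contributes to $\rho_d$, and symmetry then determines the other $\rho_a$. The composite is therefore
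\[
\tau(f)=t^{1-d}\sum_af(z_a)\prod_{b\ne a}\frac{z_a-tz_b}{z_a-z_b}.
\]

Put $\chi(x)=\prod_a(x-z_a)$ and $\chi_t(x)=\prod_a(x-tz_a)$. Then
\[
(1-t)\,t^{d-1}\tau(x^{k+1})=\sum_a z_a^k\,\chi_t(z_a)/\chi'(z_a).
\]
By Lagrange interpolation, this is the coefficient of $x^{d-1}$ in the remainder of $x^k(\chi_t-\chi)$ modulo $\chi$. A multiset of $d$ elements of $I$ that is stable under multiplication by $t$ equals $\{1,t,\dots,t^{d-1}\}$. Hence $\chi_t-\chi$ is nonzero modulo $\mathfrak m$, say of degree $d-1-k$ with $k\ge0$. For this $k$ we have $\tau(x^{k+1})\notin\mathfrak m$.
\end{proof}

Call an $\Hh$-module \emph{admissible} if its restriction to $H$ is a summand of a direct sum of modules $Y_\mu$.

\begin{theorem}\label{tilt}
If $M$ is admissible, then $F(M)$ and $G(M)$ are good. Consequently $\Res$ takes tilting modules to tilting modules.
\end{theorem}
\begin{proof}
The second statement follows from the first by Lemma \ref{functor}(3). We prove the first by induction on $d$.

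Let $\Delta$ be the sum of the finitely many relevant Weyl modules. Suppose the statement fails for $\Phi$, and let $r>0$ be maximal such that
\[
\mathcal E(M):=\Ext^r(\Delta,\Phi(M))
\]
is nonzero for some admissible $M$. By the maximality of $r$, the functor $\mathcal E$ is right exact on short exact sequences of admissible modules that split over $H$.

For admissible $M$, the surjection $\Hh\ot_HM\to M$ splits over $H$. Its source is a summand of a direct sum of modules $P_\mu$. By (H2), the source and the kernel are admissible. Therefore
\begin{equation}\label{span}
\mathcal E(M)\text{ is spanned by the images of the }\mathcal E(P_\mu)\text{ under maps }P_\mu\to M.
\end{equation}
If $\mu$ has at least two nonzero parts, then $P_\mu$ is induced from admissible modules of smaller degree. Hence $\mathcal E(P_\mu)=0$ by the induction hypothesis and Lemma \ref{functor}(2). It follows that $\mathcal E(P)\ne0$. For $d=1$ this is absurd, because $\Phi(P)$ is then a sum of copies of $V=\Lambda^1$ or of $V^*$. So $d\ge2$.

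The $Z$-module $\Phi(P)$ is finitely generated, and hence so is $\mathcal E(P)$. Choose a maximal ideal $\mathfrak m$ with $\mathfrak m\,\mathcal E(P)\ne\mathcal E(P)$. Any endomorphism of $P$ that factors through $P_{(1,d-1)}$ kills $\mathcal E(P)$. By Lemma \ref{transfer}, the multiset of $\mathfrak m$ must be $\{1,t,\dots,t^{d-1}\}$. This is the central character of $\St=Y_{(d)}$.

The surjection $P\to\St$ splits over $H$, so its kernel $M'$ is admissible. Lemmas \ref{wedge} and \ref{functor}(3) give $\mathcal E(\St)=0$. Hence $\mathcal E(M')\to\mathcal E(P)$ is onto. By \eqref{span} for $M'$, the module $\mathcal E(P)$ is spanned by its images under those endomorphisms of $P$ that map $P$ into $M'$. Such an endomorphism is an element of $Z_0$ that kills $\St$, so it lies in $\mathfrak m$. Thus $\mathcal E(P)=\mathfrak m\,\mathcal E(P)$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

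\begin{corollary}
Assume \eqref{hyp}.
\begin{itemize}
\item[(1)] $\Res$ preserves modules with a good filtration and modules with a Weyl filtration.
\item[(2)] An irreducible character of quantum $GL_N$ restricts to a sum of irreducible characters of $U(\gb)$, and a tilting character restricts to a sum of tilting characters.
\item[(3)] The image of $U(\gb)$ in $\End(V^{\ot d})$ is isomorphic to a unital subalgebra of $S(N,d)$.
\end{itemize}
\end{corollary}
\begin{proof}
An $S(N,d)$-module with a good filtration has a finite left resolution by tilting modules, and the cokernel of an injection of good modules is good. This and the dual argument give (1). Statement (2) follows from Theorem \ref{main} after twisting by a power of the determinant. For (3), the modules $\Res E$ and $V^{\ot d}$ are tilting with the same character, so they are isomorphic. Since $S(N,d)$ acts faithfully on $E$, the image in question is isomorphic to $\varphi_d(U(\gb))$.
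\end{proof}

\end{document}
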